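\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setI}{\mathcal{I}}
\newcommand{\setC}{\mathcal{C}}

\title{\bf On the Recognition of Fuzzy Circular Interval Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Fuzzy circular interval graphs} are one of the basic classes in the
structure theory of claw-free graphs. Oriolo, Pietropaoli and Stauffer showed
that they can be recognized, and represented, in $O(n^2m)$ time. We give a short
proof of this result and of the two structural theorems behind it. The main
point is that a homogeneous pair of cliques can be moved to the two ends of an
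interval without changing any interval, unless a single interval already
suffices to represent the graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{Claw-free} graphs are the graphs with no induced $K_{1,3}$. Chudnovsky and
Seymour~\cite{CS} described how they are assembled from a few basic classes,
among them the \emph{fuzzy circular interval graphs} ({\sc fcig}s). This class
is also central to the description of the stable set polytope of quasi-line
graphs~\cite{EOSV}.

\smallskip
Oriolo, Pietropaoli and Stauffer~\cite{OPS} gave an $O(n^2m)$-time algorithm
that recognizes an {\sc fcig} and constructs a representation. It replaces
proper and homogeneous pairs of cliques by four-vertex paths until none is left,
and then tests for a circular interval graph. Their main theorem
\cite[Theorem~4.3]{OPS} says that such a replacement does not affect whether the
graph is an {\sc fcig}. The difficulty lies in showing that the two cliques can
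be placed at the two ends of an interval \cite[Theorem~3.14]{OPS}. The only
proof of this that we know is the original one. It normalizes the
representation, treats dominating pairs separately, covers each clique by an
interval, and then merges a family of intervals into a new one, which takes five
claims to justify.

\smallskip
In this paper we prove all three results, with the same time bounds and without
assuming connectivity. The idea is to look at only four vertices. Take an edge
$uv$ between the two cliques, a non-neighbor $u'$ of $v$ in the clique of $u$,
and a non-neighbor $v'$ of $u$ in the clique of $v$. Leave aside an immediate
case, in which each clique already has a vertex in the right place. If $u'uvv'$
is an induced path, then the cliques can be moved to the ends of \emph{any}
interval containing $u$ and $v$, and nothing else has to change. If it is a
cycle, then it winds around the circle, and cutting the circle at $u'$ and $v$
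shows that two cliques cover the graph.

\smallskip
This argument is our contribution. The overall plan, the reduction and the
notion of an almost-proper pair come from~\cite{OPS}, as do the treatment of the
immediate case and the use of a single interval for graphs covered by two
cliques. The procedure that finds a pair is due to King and Reed~\cite{KR} and
to Pietropaoli~\cite{P}. That one pass over the edges is enough was shown by
Faenza, Oriolo and Snels~\cite{FOS}. In related work, Chudnovsky and
King~\cite{CK} contract all the relevant pairs at once, in a canonical way, in
connected quasi-line trigraphs that are not cobipartite. We prove everything we
need, except for the classical facts on proper circular arc graphs stated in
Theorem~\ref{thm:pca}.

\smallskip
Section~\ref{sec:fcig} gives the definitions. Section~\ref{sec:pairs} contains
the new argument. Section~\ref{sec:char} deduces the theorem on reductions, and
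Section~\ref{sec:rec} the recognition algorithm.

\smallskip
We end with some notation. Graphs are finite and simple, with $n$ vertices and
$m$ edges. We write $N[v]$ for the set consisting of $v$ and its neighbors.

\begin{definition}
A vertex outside a set $K$ is \emph{complete} to $K$ if it is adjacent to every
vertex of $K$, \emph{anti-complete} to $K$ if it is adjacent to none, and
\emph{proper} to $K$ if it has both a neighbor and a non-neighbor in $K$.
\end{definition}

\section{Circular interval graphs and their fuzzy version}
\label{sec:fcig}

For distinct points $a,b$ of a circle $\setC$, let $[a,b]$ be the closed arc
running clockwise from $a$ to $b$. Its \emph{first end} is $a$ and its
\emph{last end} is $b$. Round brackets exclude the corresponding end.

\begin{definition}[\cite{CS}]
A graph is a \emph{circular interval graph} if its vertices can be placed at
distinct points of $\setC$, and a set of arcs chosen, so that two vertices are
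adjacent exactly when one of the arcs contains both.
\end{definition}

\begin{definition}[\cite{CS}]
\label{def:fcig}
A \emph{representation} of $G=(V,E)$ is a pair $(\Phi,\setI)$, where
$\Phi\colon V\to\setC$ and $\setI$ is a set of closed arcs, called
\emph{intervals}. No interval may contain another, no two may share an end, and:
\begin{itemize}
\item[(a)] adjacent vertices are mapped into a common interval;
\item[(b)] two vertices mapped into an interval are adjacent, unless their
images are the two ends of that interval.
\end{itemize}
A graph that has a representation is a \emph{fuzzy circular interval graph}.
\end{definition}

As in~\cite{OPS}, time bounds assume that a given representation has at most $n$
intervals. It is stored as the cyclic order, with ties, of the vertices and the
ends. In geometric statements a vertex $v$ stands for the point $\Phi(v)$.

Two points, possibly equal, are \emph{near} if some interval contains both. They
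form a \emph{free pair} if they are the two ends of an interval and no other
interval contains both. A point belongs to at most one free pair. Conditions (a)
and (b) are equivalent to:
\begin{itemize}
\item[(R1)] adjacent vertices are near;
\item[(R2)] near vertices that do not form a free pair are adjacent.
\end{itemize}
In particular, a vertex in the interior of an interval is adjacent to all other
vertices of that interval.

\begin{theorem}[\cite{CS,DHH}]
\label{thm:pca}
Circular interval graphs are exactly the proper circular arc graphs, that is,
the intersection graphs of families of arcs in which no arc contains another. In
$O(n+m)$ time one can decide whether a graph is of this kind and, if so, find
such a family with $2n$ distinct ends.
\end{theorem}

Such a family gives a representation with $n$ intervals: use the arcs as
intervals, and map each vertex to the first end of its arc. Indeed, if two arcs
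meet, then one of them contains both first ends. Conversely, if some arc
contains $x$ and then $y$, the arc of $x$ extends at least to the last end of
that arc, so it contains $y$.

\begin{definition}
Let $A,B$ be disjoint non-empty cliques. The pair $(A,B)$ is \emph{homogeneous}
if no vertex outside $A\cup B$ is proper to $A$ or to $B$. It is \emph{proper}
if every vertex of either clique is proper to the other. An edge $uv$ is
\emph{reducible} if neither of $N[u],N[v]$ contains the other, and $u,v\in A$
for some homogeneous pair $(A,B)$.
\end{definition}

The next lemma is a form of a known fact; see \cite{EOSV} and
\cite[Lemma~2.7]{OPS}.

\begin{lemma}
\label{lem:base}
An {\sc fcig} with no reducible edge is a circular interval graph.
\end{lemma}

\begin{proof}
Fix a representation. For an interval $[p,q]$, let $P$ and $Q$ be the cliques of
vertices at $p$ and at $q$. By (R1) and (R2), no vertex outside $P\cup Q$ is
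proper to $P$ or to $Q$. If two vertices of $P$ had incomparable sets
$N[\cdot]$, then $Q$ would be non-empty and their edge would be reducible. So
the sets $N[x]$, $x\in P$, form a chain, and likewise for $Q$.

Now pull apart the vertices that share a point. List them clockwise by
increasing $N[\cdot]$ if the point is a first end, by decreasing $N[\cdot]$ if
it is a last end, and arbitrarily otherwise. Let $xy$ be an edge, and let
$[p,q]$ be an interval that contained $x$ and $y$. The vertices of $[p,q]$ are
still consecutive, starting with $P$ and ending with $Q$; say $x$ precedes $y$.
Suppose that $x'$ and a later vertex $y'$, both in the new arc $[x,y]$, are
non-adjacent. Then $x,x'\in P$ and $y',y\in Q$. Hence $y\in N[x]\subseteq N[x']$,
and so $x'\in N[y]\subseteq N[y']$, a contradiction. Thus the vertices in
$[x,y]$ form a clique. These arcs, one for each edge, show that $G$ is a
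circular interval graph.
\end{proof}

\section{Moving an almost-proper and homogeneous pair of cliques}
\label{sec:pairs}

\begin{definition}[\cite{OPS}]
A pair $(A,B)$ of disjoint non-empty cliques is \emph{almost-proper} if some
edge joins $A$ to $B$, and every vertex of either clique has a non-neighbor in
the other.
\end{definition}

Throughout this section, $(\Phi,\setI)$ is a representation of $G=(V,E)$, the
pair $(A,B)$ is homogeneous, and $W=V\setminus(A\cup B)$. Thus a vertex of $W$
with a neighbor in $A$ is complete to $A$, and likewise for $B$. We first record
what is needed to move the two cliques.

\begin{definition}
Let $\{p,q\}$ be a free pair. The point $p$ \emph{suits} $A$ if, for every
$z\in W$:
\begin{itemize}
\item[(S1)] if $z$ is complete to $A$, then $z$ is near $p$;
\item[(S2)] if $z$ is near $p$ and is not at $q$, then $z$ is complete to $A$.
\end{itemize}
Exchanging $A$ with $B$ and $p$ with $q$ defines when $q$ suits $B$.
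\end{definition}

\begin{lemma}
\label{lem:move}
Let $\{p,q\}$ be a free pair.
\begin{itemize}
\item[(i)] If some vertex of $A$ is at $p$, then $p$ suits $A$; likewise for $B$
and $q$.
\item[(ii)] If $p$ suits $A$ and $q$ suits $B$, then moving all of $A$ to $p$
and all of $B$ to $q$ gives a representation of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply (R1) and (R2) to $z$ and the vertex of $A$ at $p$. For (ii), we
check (R1) and (R2) after the move. Nothing changes within $W$. Between $W$ and
$A\cup B$, they are (S1) and (S2). Two vertices of $A$, or two of $B$, are both
adjacent and near. A vertex of $A$ and a vertex of $B$ form a free pair.
\end{proof}

The following theorem contains \cite[Theorem~3.14]{OPS}.

\begin{theorem}
\label{thm:main}
Let $(\Phi,\setI)$ be a representation of $G$, and let $(A,B)$ be an
almost-proper and homogeneous pair of cliques. In $O(n^2)$ time one can
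construct a representation $(\Phi',\setI')$ of $G$ with a free pair $\{p,q\}$
such that $\Phi'(A)=\{p\}$ and $\Phi'(B)=\{q\}$. Moreover, either $\setI'=\setI$
and $\Phi'$ agrees with $\Phi$ on $W$, or $\setI'$ consists of a single
interval.
\end{theorem}

\begin{proof}
\emph{Case 1: some vertex of $A$ and some vertex of $B$ form a free pair.} Then
Lemma~\ref{lem:move} gives the result.

\medskip
Assume from now on that there is no such free pair. By (R1) and (R2), a vertex
of $A$ and a vertex of $B$ are then adjacent if and only if they are near.
Choose an edge $uv$ with $u\in A$ and $v\in B$, a non-neighbor $u'\in A$ of $v$,
and a non-neighbor $v'\in B$ of $u$. Then
\begin{equation}
\label{eq:far}
\text{$u'$ is not near $v$,\quad and\quad $u$ is not near $v'$.}
\end{equation}
Choose intervals $I_A$, $I$ and $I_B$ containing $\{u',u\}$, $\{u,v\}$ and
$\{v,v'\}$, respectively. By \eqref{eq:far}, $I_A$ misses $v$, so $u$ and $v$
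are at different points. Reversing the orientation of $\setC$ if necessary, we
may assume that $I=[p,q]$ contains $[u,v]$. Again by \eqref{eq:far}, $I$ misses
$u'$ and $v'$. Since $I_A$ misses $v$, it contains $[u',u]$. Since $I_B$ misses
$u$, it contains $[v,v']$. As $I_B$ also misses $u'$, the points $u',u,v,v'$ are
distinct and appear in this clockwise order, with $p\in(u',u]$ and $q\in[v,v')$.
See Figure~\ref{fig:four}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0) circle (1.3);
\fill (200:1.3) circle (2pt); \node at (200:0.98) {$u'$};
\fill (120:1.3) circle (2pt); \node at (120:1.0) {$u$};
\fill (60:1.3) circle (2pt);  \node at (60:1.0) {$v$};
\fill (-20:1.3) circle (2pt); \node at (-20:0.98) {$v'$};
\draw[thick] (210:1.5) arc (210:110:1.5); \node at (170:1.85) {$I_A$};
\draw[thick] (70:1.5) arc (70:-30:1.5);   \node at (10:1.85) {$I_B$};
\draw[very thick] (135:1.75) arc (135:45:1.75); \node at (90:2.0) {$I$};
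\node at (137:2.0) {$p$}; \node at (43:2.0) {$q$};
\draw[thick,dashed] (-10:1.75) arc (-10:-170:1.75);
\end{tikzpicture}
\caption{The four vertices and their intervals. An interval containing $u'$ and
$v'$ (dashed) exists in Case~3 but not in Case~2.}
\label{fig:four}
\end{figure}

\medskip
\noindent\emph{Case 2: $u'$ and $v'$ are not adjacent.} Then they are not near.
An interval other than $I$ containing $p$ and $q$ cannot contain $[p,q]$, so it
would contain $[q,p]$, and with it $u'$ and $v'$. Hence $\{p,q\}$ is a free
pair. By Lemma~\ref{lem:move}(ii) and symmetry, it is enough to show that $p$
suits $A$. By Lemma~\ref{lem:move}(i), we may assume that $p\in(u',u)$. Let
$z\in W$.

(S1) If $z$ is complete to $A$, take an interval containing $z$ and $u$, and one
containing $z$ and $u'$. Their union is connected, contains $u'$ and $u$, and
misses $v'$. So it contains $[u',u]$, and therefore $p$. Thus $z$ is near $p$.

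(S2) Let $J$ be an interval containing $z$ and $p$. If $u$ or $u'$ is in the
interior of $J$, then $z$ is adjacent to that vertex. Otherwise
$J\subseteq[u',u]\subseteq I_A$, so $J=I_A$. Then $z$ is near both $u$ and $u'$,
and forms a free pair with at most one of them, so it is adjacent to one of
them. In either case $z$ is complete to $A$.

\medskip
\noindent\emph{Case 3: $u'$ and $v'$ are adjacent.} An interval containing both
misses $u$, so it contains $[v',u']$. The situation is now symmetric under the
exchange of $(A,u',u)$ with $(B,v,v')$.

No vertex $z\in W$ is at the point $u'$. Such a vertex would be adjacent to $v'$
by (R2), hence to $v$, contrary to \eqref{eq:far}. By symmetry, none is at $v$.
So $W$ is the disjoint union of the sets $W_A$ and $W_B$ of its vertices in
$(u',v)$ and in $(v,u')$.

We claim that $A\cup W_A$ is a clique. A vertex $z\in W_A$ lies in the interior
of $I_A$, or at $u$, or in the interior of $I$. So it is adjacent to $u$, and
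hence complete to $A$. In particular, some interval contains $u'$ and $z$. This
interval misses $v$, so it contains $[u',z]$. Therefore $z$ is adjacent to every
other vertex in $(u',z]$. As this holds for every $z\in W_A$, the claim follows.
By symmetry, $B\cup W_B$ is a clique. Now take $\setI'=\{[p,q]\}$, and map
$A\cup W_A$ to $p$ and $B\cup W_B$ to $q$.

\medskip
Testing for Case~1 takes $O(n)$ time per interval, and the remaining choices and
moves take $O(n^2)$ time.
\end{proof}

\section{A characterization by reductions}
\label{sec:char}

\begin{definition}[\cite{OPS}]
Let $(A,B)$ be a homogeneous pair of cliques of $G$, and let
$W=V\setminus(A\cup B)$. The \emph{reduction} $G|_{(A,B)}$ is obtained by
replacing $A$ and $B$ with cliques $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$. The only
edge between $X$ and $Y$ is $x_1y_1$. A vertex of $W$ is complete to $X$ if it
was complete to $A$, and is anti-complete to $X$ otherwise; likewise for $Y$ and
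$B$.
\end{definition}

We can now prove the main theorem of~\cite{OPS}.

\begin{theorem}
\label{thm:char}
Let $(A,B)$ be a proper and homogeneous pair of cliques of a graph $G$. Then $G$
is an {\sc fcig} if and only if $G|_{(A,B)}$ is, and a representation of either
graph can be turned into one of the other in $O(n^2)$ time. If $G$ is connected,
then so is $G|_{(A,B)}$.
\end{theorem}

\begin{proof}
Both $(A,B)$ in $G$ and $(X,Y)$ in $G|_{(A,B)}$ are almost-proper and
homogeneous. Since $(A,B)$ is proper, $|A|,|B|\geq2$, so both graphs have at
most $n$ vertices. Given a representation of one graph, use
Theorem~\ref{thm:main} to put its two cliques on a free pair $\{p,q\}$. Then $p$
and $q$ suit these cliques, by Lemma~\ref{lem:move}(i). Replace them with the
two corresponding cliques of the other graph, which have the same neighbors in
$W$. The check in Lemma~\ref{lem:move}(ii) shows that the result represents the
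other graph.

Finally, sending $A$ to $x_1$ and $B$ to $y_1$, and fixing $W$, maps each edge
of $G$ to an edge or a vertex of $G|_{(A,B)}$. Since $x_1x_2$ and $y_1y_2$ are
edges, connectivity is preserved.
\end{proof}

\section{The recognition algorithm}
\label{sec:rec}

We first need to find pairs to reduce. The following procedure is that
of~\cite{KR,P}.

\begin{lemma}
\label{lem:find}
In $O(n^2)$ time one can decide whether a given edge $uv$ is reducible and, if
so, find a proper and homogeneous pair $(A,B)$ with $u,v\in A$.
\end{lemma}

\begin{proof}
Look for $s\in N[u]\setminus N[v]$ and $t\in N[v]\setminus N[u]$. If one of them
does not exist, then $uv$ is not reducible. Otherwise start with $A=\{u,v\}$ and
$B=\emptyset$. While $A$ and $B$ are cliques and some vertex outside $A\cup B$
is proper to one of them, add that vertex to the other. If we keep, for each
vertex, its numbers of neighbors in $A$ and in $B$, then each of the at most $n$
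steps takes $O(n)$ time.

Suppose that $(A^*,B^*)$ is a homogeneous pair with $u,v\in A^*$. A vertex
proper to a subset of $A^*$ lies in $B^*$, and vice versa. So $A\subseteq A^*$
and $B\subseteq B^*$ throughout, and we end with two cliques. Conversely, if we
end with two cliques, then $s,t\in B$ and $(A,B)$ is homogeneous. It is also
proper: $u$ and $v$ are proper to $\{s,t\}$, and every other vertex was proper
to the opposite clique when it was added.
\end{proof}

In this situation $u,v,t,s$ induce a cycle of length four. The reduction can
therefore be carried out by deletions alone. We take
\begin{equation}
\label{eq:sub}
(x_1,x_2,y_1,y_2)=(u,v,s,t),
\end{equation}
and delete the edge $vt$ and the other vertices of $A\cup B$. Afterwards
$N[v]\subseteq N[u]$, so $uv$ is no longer reducible. The next lemma,
essentially a special case of a result of~\cite{FOS}, shows that no edge needs
to be examined twice.

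\begin{lemma}
\label{lem:monotone}
Let $H'$ be obtained from $H$ by reducing $(A,B)$ as in \eqref{eq:sub}. Every
reducible edge of $H'$ is reducible in $H$.
\end{lemma}

\begin{proof}
Let $W=V(H)\setminus(A\cup B)$, and let $fg$ be a reducible edge of $H'$. Take
$h\in N[f]\setminus N[g]$ in $H'$. Then $h\in N[f]\setminus N[g]$ in $H$ too,
unless $gh$ is the deleted edge, say $g=x_2$ and $h=y_2$. In that case $f$ is a
common neighbor of $x_2$ and $y_2$ in $H'$, so $f\in W$, and
$y_1\in N[f]\setminus N[g]$ in $H$. The same applies with $f$ and $g$ exchanged.
So $N[f]$ and $N[g]$ are incomparable in $H$.

By Lemma~\ref{lem:find}, it remains to show that every proper and homogeneous
pair $(A',B')$ of $H'$ extends to a homogeneous pair of $H$. If
$A'\cup B'\subseteq W$, then $(A',B')$ itself is homogeneous in $H$. So, by
symmetry, assume that $A'$ contains a vertex $x\in X$. We make two observations
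in $H'$.

First, neither $A'$ nor $B'$ meets both $X$ and $Y$. Such a clique would contain
$x_1$ and $y_1$. The non-adjacent vertices $x_2$ and $y_2$ would be proper to
it, and so would both lie in the other clique.

Second, $B'$ meets $Y$. Otherwise a non-neighbor of $x$ in $B'$ lies in $W$ and
is anti-complete to $X$, so $B'\subseteq W$. Then both vertices of $X$ are
proper to $B'$, because $x$ is, and hence $X\subseteq A'$. Now $y_1$ is proper
to $A'$, so $y_1\in B'$, a contradiction.

Thus $A'$ meets $X$ but not $Y$, and $B'$ meets $Y$ but not $X$. A vertex of $W$
treats all of $A$ as it treats any vertex of $X$, and likewise for $B$ and $Y$.
Hence $(A'\cup A,\,B'\cup B)$ is a homogeneous pair of cliques of $H$.
\end{proof}

\begin{algorithm}[ht]
\caption{Recognizing and representing an {\sc fcig}}
\label{alg:rec}
\begin{algorithmic}[1]
\REQUIRE A graph $G$, connected or not.
\ENSURE A representation of $G$, or the answer that $G$ is not an {\sc fcig}.
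\STATE $H:=G$.
\FOR{each edge $uv$ of $G$}
\STATE If $uv$ is a reducible edge of $H$, find $(A,B)$ by
Lemma~\ref{lem:find} and reduce it as in \eqref{eq:sub}.
\ENDFOR
\STATE If $H$ is not a circular interval graph, answer that $G$ is not an
{\sc fcig} and stop.
\STATE Compute a representation of $H$ from Theorem~\ref{thm:pca}.
\STATE Undo the reductions in reverse order, updating the representation by
Theorem~\ref{thm:char}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:rec}
Algorithm~\ref{alg:rec} decides whether $G$ is an {\sc fcig} and, if so, returns
a representation. For $m\geq1$, it performs at most $m$ reductions and runs in
$O(n^2m)$ time.
\end{theorem}

\begin{proof}
The graph $H$ is always a subgraph of $G$. Just after its turn in the loop, an
edge is either absent from $H$ or not reducible, and by
Lemma~\ref{lem:monotone} this remains true. So the final graph $H$ has no
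reducible edge. By Theorem~\ref{thm:char}, $G$ is an {\sc fcig} if and only if
$H$ is. By Lemma~\ref{lem:base} and the remark after Theorem~\ref{thm:pca}, this
holds if and only if $H$ is a circular interval graph. In that case the last two
steps produce a representation of $G$.

The representation of $H$ has at most $n$ intervals, and Theorem~\ref{thm:main}
never increases their number. So each edge of $G$ costs $O(n^2)$ time: one test,
at most one reduction, and at most one update of the representation.
\end{proof}

We close with the linear case. A \emph{fuzzy linear interval graph} is defined
as in Definition~\ref{def:fcig}, with a line in place of the circle.
Equivalently, it has a representation whose intervals do not cover $\setC$.
Theorem~\ref{thm:main} preserves this property, since it either keeps the
intervals or uses only one. Hence Theorem~\ref{thm:char} holds, with the same
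proof, for fuzzy linear interval graphs. This is \cite[Theorem~5.4]{OPS}.

\end{document}
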